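\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corr}[thm]{Corollary}

\begin{document}

\title{On $(2^\ell+1)$-neighbor separated permutations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(n,k)$ be the size of a largest family of permutations of $[n]$ such that, for any two members, some pair of elements is at distance $1$ in one of them and at distance $k-1$ in the other. Kov\'acs and Solt\'esz proved that $P(n,2^\ell+1)=2^{n-o(n)}$ for each fixed $\ell\geq 1$. We give a short, self-contained proof in which their iterated merging process is replaced by a single recurrence. It yields the sharper estimate
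$$2^{n-O(\log^\ell n)}\leq P(n,2^\ell+1)\leq 2^n.$$
\end{abstract}

\maketitle

\section{Introduction}

Many extremal problems ask how many permutations of $[n]=\{1,\ldots,n\}$ can be chosen so that any two differ in a specified way, see for example \cite{colliding,komesi,short}. A permutation, written as a sequence, traces out a Hamiltonian path of $K_n$, and one way to specify the difference is to require a certain subgraph in the union of the two paths. The problem studied here goes back to a result of K\"orner, Messuti and Simonyi.

\begin{prop}[\cite{komesi}]\label{prop:odd}
A largest family of Hamiltonian paths of $K_n$ in which any two paths together contain an odd cycle has as many members as $[n]$ has balanced bipartitions, namely $\binom{n}{\lfloor n/2\rfloor}$ for odd $n$ and $\frac12\binom{n}{n/2}$ for even $n$.
\end{prop}

Indeed, the union of two Hamiltonian paths is bipartite exactly when the paths have the same color classes. Kov\'acs and Solt\'esz showed that the odd cycle may be required to be a triangle.

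\begin{thm}[\cite{triangle}]\label{thm:triangle}
The maximum in Proposition~\ref{prop:odd} is attained by a family in which any two paths together contain a triangle.
\end{thm}

For cycles of a fixed even length the answer is superexponential, see \cite{short,harcos,byrne}. Longer odd cycles were approached in \cite{ks} through the following notion. The \emph{distance} of two elements in a permutation is the absolute difference of their positions.

\begin{defi}
Two permutations of $[n]$ are \emph{$k$-neighbor separated} if some pair of elements has distance $1$ in one of them and distance $k-1$ in the other. We write $P(n,k)$ for the size of a largest pairwise $k$-neighbor separated family, and $P(k)=\lim_{n\to\infty}P(n,k)^{1/n}$ for its growth rate.
\end{defi}

Theorem~\ref{thm:triangle} gives $P(3)=2$. Kov\'acs and Solt\'esz proposed the next statement, and their main theorem confirms it whenever $k-1$ is a power of two.

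\begin{conj}[\cite{ks}]\label{conj}
$P(k)\geq 2$ for all $k>3$.
\end{conj}

\begin{thm}[\cite{ks}]\label{thm:ks}
$P(2^\ell+1)=2$ for all integers $\ell\geq 1$.
\end{thm}

Our purpose is to give a short proof of Theorem~\ref{thm:ks}. We obtain it in a stronger form.

\begin{thm}\label{thm:main}
For each fixed integer $\ell\geq 1$,
\[2^{n-O(\log^\ell n)}\leq P(n,2^\ell+1)\leq 2^n.\]
\end{thm}

\begin{corr}
For each fixed $\ell\geq 1$, a largest family of Hamiltonian paths of $K_n$ in which any two paths together contain a cycle of length $2^\ell+1$ has size $2^{n-O(\log^\ell n)}$.
\end{corr}
\begin{proof}
If two permutations are $k$-neighbor separated, then an edge of one path closes a subpath of the other into a $k$-cycle. So Theorem~\ref{thm:main} gives the lower bound, and Proposition~\ref{prop:odd} the upper bound.
\end{proof}

The proof in \cite{ks} starts from isolated vertices and repeatedly merges grids of equal shape, by means of four nested operations. Along the way it estimates the number of grids, the number of their shapes, their heights, and the size of the grids left unmerged. The latter are finally padded with $O(n^{1-2^{-\ell}}\log^\ell n)$ new vertices. We pair up the elements just once, and declare each pair vertical or horizontal. If each pair is regarded as a single element, then the vertical pairs pose the original problem again, and the horizontal pairs pose it for grids of half the width. This gives a recurrence, Lemma~\ref{lem:rec}, and the theorem follows by induction. No shapes have to be tracked and no grids are left over.

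Several ingredients are due to Kov\'acs and Solt\'esz. Compatible systems of grids, the value of a family, and the Z-swapping construction behind Lemma~\ref{lem:z} come from \cite{triangle,ks}. The closest relative of our recurrence is the recursive construction for width two in \cite{triangle}, which also branches over all labellings of a fixed matching. What we add is a doubling operation that works for every width and treats rows and columns alike, so that it links width $d$ to width $d/2$. The proof of Theorem~\ref{thm:main} does not rely on any cited result.

Section~\ref{sec:lower} contains the proof, and Section~\ref{sec:open} discusses how far the recurrence reaches.

\section{The lower bound for $k=2^\ell+1$}\label{sec:lower}

If a matrix with $d$ columns is read row by row, then entries adjacent in a row end up at distance $1$, and entries adjacent in a column end up at distance $d$. We use this to pass from permutations to matrices, where the recurrence takes place.

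\subsection{Layouts}

\begin{defi}
A \emph{$d$-layout} of a finite set $X$ is a set $L$ of nonempty matrices, each with $d$ columns, whose entries together list every element of $X$ exactly once. We write $|L|$ for the number of matrices. A pair of elements is \emph{horizontal} in $L$ if they are adjacent in a row of some matrix, and \emph{vertical} in $L$ if they are adjacent in a column of some matrix.
\end{defi}

\begin{defi}
Two layouts are \emph{compatible} if some pair is horizontal in one and vertical in the other. The \emph{value} of a family $\mathcal F$ of layouts is $\sum_{L\in\mathcal F}2^{|L|}$. Let $v_d(n)$ be the largest value of a family of pairwise compatible $d$-layouts of an $n$-element set.
\end{defi}

The empty layout, and the layout consisting of $n$ matrices of size $1\times1$, show that
\begin{equation}\label{eq:base}
v_d(0)=1\qquad\text{and}\qquad v_1(n)\geq 2^n.
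\end{equation}

\begin{lem}[Z-swapping, after \cite{triangle,ks}]\label{lem:z}
If $d\geq2$ and $n\geq1$, then $P(n,d+1)\geq \frac12 v_d(n)$.
\end{lem}
\begin{proof}
Take a pairwise compatible family of $d$-layouts of $[n]$ of value $v_d(n)$. For each member $L$, fix an order $M_1,\ldots,M_{|L|}$ of its matrices. Reverse the order of the columns in any subset of $M_2,\ldots,M_{|L|}$, and then read the matrices one after another, row by row. This gives $2^{|L|-1}$ permutations. In each of them the horizontal pairs of $L$ have distance $1$ and the vertical pairs have distance $d$. By compatibility, permutations obtained from different layouts are $(d+1)$-neighbor separated, and in particular distinct.

For two permutations obtained from the same layout, let $M_i$ be the first matrix that is reversed in just one of them. In both, the entries of $M_i$ are immediately preceded by the same element $u$. The original top left entry of $M_i$ has distance $1$ from $u$ in one permutation and distance $d$ in the other.
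\end{proof}

\subsection{Doubling operations}

Give every element $x$ a new twin $x'$. For a row or column $c$, let $c'$ be the result of replacing each entry by its twin. If a matrix $M$ has columns $c_1,c_2,c_3,\ldots$, let $M^{\rightarrow}$ be the matrix with columns
\[c_1,\,c_1',\quad c_2',\,c_2,\quad c_3,\,c_3',\quad c_4',\,c_4,\quad\ldots,\]
where the twin column is placed alternately after and before the original. Define $M^{\downarrow}$ by doing the same to the rows. For example,
\[
M=\begin{pmatrix}a&b&c\\x&y&z\end{pmatrix},\qquad
M^{\rightarrow}=\begin{pmatrix}a&a'&b'&b&c&c'\\x&x'&y'&y&z&z'\end{pmatrix},\qquad
M^{\downarrow}=\begin{pmatrix}a&b&c\\a'&b'&c'\\x'&y'&z'\\x&y&z\end{pmatrix}.
\]
Applying these operations to all matrices of a $d$-layout $L$ gives a $2d$-layout $L^{\rightarrow}$ and a $d$-layout $L^{\downarrow}$, each with $|L|$ matrices. For every element $x$ of $L$, the pair $\{x,x'\}$ is horizontal in $L^{\rightarrow}$ and vertical in $L^{\downarrow}$.

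\begin{claim}\label{claim:double}
If $K$ and $L$ are compatible, then so are $K^{\rightarrow}$ and $L^{\rightarrow}$, and so are $K^{\downarrow}$ and $L^{\downarrow}$.
\end{claim}
\begin{proof}
Say $\{x,y\}$ is horizontal in $K$ and vertical in $L$. One of the pairs $\{x,y\}$ and $\{x',y'\}$ is horizontal in $K^{\rightarrow}$, and both are vertical in $L^{\rightarrow}$. Likewise, both are horizontal in $K^{\downarrow}$, and one is vertical in $L^{\downarrow}$.
\end{proof}

\begin{lem}\label{lem:rec}
If $d$ is even and $m\geq 1$, then
\[v_d(2m)\geq\sum_{S\subseteq[m]}v_d(|S|)\,v_{d/2}(m-|S|).\]
\end{lem}
\begin{proof}
For each $S\subseteq[m]$, choose a pairwise compatible family $\mathcal A_S$ of $d$-layouts of $S$ and a pairwise compatible family $\mathcal B_S$ of $(d/2)$-layouts of $[m]\setminus S$, both of largest value. To each triple $(S,A,B)$ with $A\in\mathcal A_S$ and $B\in\mathcal B_S$ assign
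\[A^{\downarrow}\cup B^{\rightarrow}.\]
This is a $d$-layout of $\{1,1',\ldots,m,m'\}$ with $|A|+|B|$ matrices.

Consider two different triples. If some $x$ belongs to exactly one of their sets $S$, then $\{x,x'\}$ is vertical in one layout and horizontal in the other. If the sets agree, then the triples differ in $A$ or in $B$, and Claim~\ref{claim:double} applies. Thus the layouts are pairwise compatible, and in particular distinct. Summing $2^{|A|+|B|}$ over all triples gives the right-hand side.
\end{proof}

\subsection{Solving the recurrence}

\begin{lem}\label{lem:solve}
Let $\ell\geq0$ and $t\geq1$ be integers and let $d=2^\ell$. If $0\leq n<2^t$ and $d$ divides $n$, then
\[v_d(n)\geq 2^{\,n-(2t)^\ell}.\]
\end{lem}
\begin{proof}
We use induction on $n$, for all $\ell$ and $t$ at once. The cases $n=0$ and $\ell=0$ follow from \eqref{eq:base}. Otherwise $n=2m$, where $1\leq m<2^{t-1}$ and $d/2$ divides $m$. Put $s=2(t-1)$.

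At least $2^{m-d+1}$ sets $S\subseteq[m]$ have size divisible by $d$. Indeed, for $m<d$ the empty set suffices, and for $m\geq d$ every subset of $[m-d+1]$ can be extended to such a set using some of the last $d-1$ elements. For each of these sets $d/2$ divides $m-|S|$, so the induction hypothesis with $t-1$ in place of $t$ gives
\[v_d(|S|)\,v_{d/2}(m-|S|)\geq 2^{\,m-s^\ell-s^{\ell-1}}.\]
By Lemma~\ref{lem:rec},
\[\log_2 v_d(n)\geq n-\bigl(s^\ell+s^{\ell-1}+2^\ell-1\bigr)\geq n-(s+2)^\ell=n-(2t)^\ell.\]
The second inequality is an equality for $\ell=1$ and follows from the binomial theorem for $\ell\geq2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:ks}]
Let $d=2^\ell\geq2$ and $n\geq d$. Put $n_0=d\lfloor n/d\rfloor$ and $t=\lfloor\log_2n\rfloor+1$. Appending $n_0+1,\ldots,n$ to permutations of $[n_0]$ keeps them separated, so Lemmas~\ref{lem:z} and \ref{lem:solve} give
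\[P(n,d+1)\geq P(n_0,d+1)\geq\tfrac12v_d(n_0)\geq 2^{\,n-d-(2t)^\ell}=2^{n-O(\log^\ell n)}.\]
For the upper bound we use the parity argument of \cite{komesi}. If two permutations have the same set of elements in odd positions, then the distance of any pair has the same parity in both. Since $d$ is even, they are not $(d+1)$-neighbor separated. Hence $P(n,d+1)\leq2^n$. Taking $n$-th roots yields $P(d+1)=2$.
\end{proof}

\section{Open problems and concluding remarks}\label{sec:open}

For $d=2$ the recurrence loses nothing. By \eqref{eq:base} and Lemma~\ref{lem:rec},
\[v_2(2m)\geq\sum_{0\leq i\leq m/2}\binom{m}{2i}v_2(2i)\,2^{m-2i}.\]
Comparing constant terms in $(z+z^{-1})^{2m}=\bigl((z^2+z^{-2})+2\bigr)^m$ shows that the numbers $\binom{2m}{m}$ satisfy the same recurrence with equality. Hence $v_2(2m)\geq\binom{2m}{m}$, and Lemma~\ref{lem:z} gives $P(2m,3)\geq\frac12\binom{2m}{m}$. This recovers the exact result of Theorem~\ref{thm:triangle} for even $n$, though not for odd $n$.

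Our argument settles no further case of Conjecture~\ref{conj}. It needs $d$ to be a power of two because repeated halving has to end at width one, where \eqref{eq:base} is available. For other widths the halving stops at an odd number greater than one, about which Lemma~\ref{lem:rec} says nothing.

\begin{question}
Is there a $d$, not a power of two, such that $v_d(n)\geq 2^{n-o(n)}$ as $n$ runs through the multiples of $d$?
\end{question}

By Lemma~\ref{lem:z}, any such $d$ would establish Conjecture~\ref{conj} for $k=d+1$.

\end{document}
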